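# Counting planar maps by their matching number: functional equations and application to large random maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We enumerate planar maps, bipartite or not, according to the size of their maximum matchings, with arbitrary weights on vertex degrees. Each map is counted once, however many maximum matchings it has. We write the Gallai–Edmonds decomposition as a factorization of operators, solve this factorization in the planar limit, and eliminate the unknown series of factor-critical maps by a parity argument. The outcome is a closed system of three functional equations. In particular, the number of maps with $n$ edges that admit a perfect matching can be computed in time polynomial in $n$. We then determine the limiting mean matching number per edge of a uniform random planar map. It is the sum of a geometrically convergent series, and its first $N$ digits can be computed in time polynomial in $N$.

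## 1. Introduction

Since the work of Tutte [1] and of Brézin, Itzykson, Parisi and Zuber [2], many families of planar maps have been counted exactly. So have many families of maps *equipped* with an additional structure, such as a coloring, a spanning tree or a set of loops. Much less is known about the maps which *admit* a given structure, or about optimization problems on a uniform random map. These questions require each map to be counted once, and the corresponding weights are not local.

Matchings provide a basic example. Maps equipped with a matching form the hard dimer model [3], and Noy, Requilé and Rué [4] have counted cubic planar maps and graphs with a distinguished perfect matching. These results give the mean number of matchings. They do not tell how many maps have a perfect matching, nor how large a maximum matching typically is.

Answers to such questions are known for tree-like graphs. Trees can be counted by matching number through a local recursion, see for instance [5]. Karp and Sipser [6] found the limiting matching ratio of sparse Erdős–Rényi graphs. For any locally convergent sequence of graphs the ratio has a limit [7,8], which Bordenave, Lelarge and Salez [8] characterize by a recursion on the infinite limiting graph, and compute when that graph is a Galton–Watson tree. Planar maps have short cycles everywhere, and the odd ones create the nested obstructions known as blossoms. To our knowledge, neither an equation for their distribution by matching number nor a polynomial-time way of computing it was available.

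The aim of this paper is to solve this counting problem. We obtain three results.

- The generating function of planar maps by vertex degrees, faces and matching number is determined by three explicit functional equations (Theorem 1).
- Its coefficients can be computed in polynomial time, for any set of allowed degrees (Corollary 2).
- The analogue of the Karp–Sipser constant for uniform planar maps is the sum of a geometrically convergent series, whose terms are produced by the same equations (Theorem 3).

Several of our tools come from elsewhere. The factorization of Section 3.2 is of the Harder–Narasimhan type used by Reineke [10]. The gluing operator appears in [11], and its planar limit is the Burgers flow of [12]. Solving a classical factorization problem by a family of curves depending rationally on a parameter is the twistor method, see [13,14]. In Section 5, we view a cluster as a map with effective face weights, as in the gasket decomposition of Borot, Bouttier and Guitter [15,16] and its use for percolation [17]. The step specific to matchings is the elimination of the blossoms in Section 4.2.

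Here is the plan. Section 2 defines the model. Section 3 expresses the Gallai–Edmonds decomposition with operators and takes their planar limit. The functional equations are derived and solved recursively in Section 4. Section 5 treats large random maps, and Section 6 gathers some remaining questions.

## 2. Maps weighted by their deficiency

### 2.1. The Gallai–Edmonds theorem

Graphs may have loops and multiple edges, and a matching never contains a loop. We write $|\Gamma|$ for the number of vertices of a graph $\Gamma$ and $\nu(\Gamma)$ for the maximum size of a matching. The *deficiency* is
$$\operatorname{def}(\Gamma)=|\Gamma|-2\nu(\Gamma).$$
A connected graph is *factor-critical* if deleting any one vertex leaves a graph with a perfect matching. A single vertex is factor-critical.

The Gallai–Edmonds theorem [9, Theorem 3.2.1] states that the vertex set of any graph has a partition into $C$, $S$ and *blocks* $D_1,\dots,D_r$, where $C$ and $S$ may be empty, such that:

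- $C$ has a perfect matching, and each block induces a factor-critical graph;
- every edge leaving a block ends in $S$;
- every non-empty $S'\subseteq S$ is adjacent to more than $|S'|$ blocks.

Such a partition is unique. Indeed, every matching misses at least $r-|S|$ vertices of $D=\bigcup D_i$. By Hall's theorem, $S$ can be matched into distinct blocks avoiding any prescribed block. Hence some matching misses exactly $r-|S|$ vertices, among them any prescribed vertex of $D$. It follows that $\operatorname{def}(\Gamma)=r-|S|$, that $D$ is the set of vertices missed by some maximum matching, and that $S$ is the set of neighbors of $D$ outside $D$.

### 2.2. Maps with legs

A *diagram* is a finite set of half-edges, together with a permutation whose cycles are the vertices, and a partial pairing. The pairs are the edges, and the unpaired half-edges are *legs*. Legs count in vertex degrees but play no role in matchings. Each connected component is a map on a closed oriented surface, and each leg lies in a face. Sums over diagrams carry the usual factor $1/|\mathrm{Aut}|$.

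We give a weight $g_k$ to each vertex of degree $k\ge1$, a weight $p_k$ to each face containing $k\ge0$ legs, and a weight $\epsilon^{\,\mathrm{genus}-1}$ to each component. We set
$$p_0=u,\qquad g(x)=\sum_{k\ge1}g_kx^{k-1}.$$
Let $G_z/\epsilon$ be the sum over connected diagrams, with an extra weight $z^{\operatorname{def}}$. The sum over all diagrams is then $e^{G_z/\epsilon}$, and $F_z=G_z|_{\epsilon=0}$ counts connected planar diagrams.

The $p_k$ will serve as coordinates, and we denote by $u_k$ the values finally assigned to them, with $u_0=u$. We want to compute
$$\mathcal F=\sum_{k\ge1}kg_k\frac{\partial F_z}{\partial g_k}\Big|_{p_j=u_j},\tag{2.1}$$
which counts connected planar diagrams with a marked half-edge. When $u_k=0$ for $k\ge1$, this is the generating function of rooted planar maps with weight $z^{\operatorname{def}}$. Setting $z=0$ then selects the maps with a perfect matching.

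We give *order* $k$ to $g_k$ and $u_k$, and work up to an arbitrary fixed order. Thus the ring of scalars $R$ is the quotient of $\mathbb Q[u,z][g_k,u_k:k\ge1]$ by all terms of higher order, and the ideal $I$ of terms of positive order is nilpotent. We also use an auxiliary variable $\zeta$, and extend the scalars to $R[\zeta]$, $R[\zeta^{-1}]$ or $R[\zeta^{\pm1}]$ when needed.

## 3. The layer decomposition

### 3.1. Gluing operators

The effect of gluing legs on the weight of a diagram depends only on how the legs are arranged in the faces. Gluing operations therefore act as linear operators on $R[\epsilon^{\pm1}][p_1,p_2,\dots]$. Let $K$ be the operator which glues one pair of legs in all possible ways. The new edge either splits a face or merges two faces, so that, with $q_k=\epsilon k\,\partial/\partial p_k$,
$$\epsilon K=\frac12\sum_{a,b\ge0}p_ap_b\,q_{a+b+2}+\frac12\sum_{a,b\ge1}p_{a+b-2}\,q_aq_b.\tag{3.1}$$

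Let $Q_k/\epsilon$ be the operator which adds a vertex of degree $k$ with a marked half-edge, and then creates any set of edges incident to this vertex. Clearly $Q_ke^K=e^Kp_k$. Sorting by the number $j$ of new edges, we get
$$Q_k=\sum_{j=0}^k\frac1{j!}\,\mathrm{ad}_K^{\,j}(p_k).\tag{3.2}$$
Set $A=\sum_k g_kQ_k/k$. The operator $e^{sA/\epsilon}$ adds any number of vertices, each with an extra weight $s$, and any set of edges incident to them. The deficiency has the parity of the number of vertices, hence
$$e^{G_{\pm1}/\epsilon}=e^{\pm A/\epsilon}\cdot1.\tag{3.3}$$

### 3.2. Positive and negative layers

Let $\Phi/\epsilon$ be the sum of the weights of factor-critical diagrams. This series is unknown for now. The operator
$$U(\zeta)=e^{A/(\zeta\epsilon)}\,e^{\zeta\Phi/\epsilon}$$
adds a *layer* to a diagram. By this we mean a set $\mathcal B$ of new factor-critical blocks, a set $S$ of new vertices, and any set of edges incident to $S$. The layer has an extra weight $\zeta^{|\mathcal B|-|S|}$.

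For $S'\subseteq S$, let $N(S')$ be the set of new blocks adjacent to $S'$, and let $\sigma(S')=|N(S')|-|S'|$. We call the layer

- *positive* if $\sigma(S')>0$ for all non-empty $S'$;
- *negative* if $\sigma(S')\ge|\mathcal B|-|S|$ for all $S'$. This forces $N(S)=\mathcal B$ and $|\mathcal B|\le|S|$.

Let $U_+(\zeta)$ and $U_-(\zeta)$ add a positive and a negative layer respectively. Both are equal to $1$ modulo $I$. The first is a polynomial in $\zeta$ with $U_+(0)=1$, and the second is a polynomial in $1/\zeta$. The Gallai–Edmonds theorem says precisely that
$$e^{G_\zeta/\epsilon}=U_+(\zeta)\,e^{G_0/\epsilon}.\tag{3.4}$$

We also have
$$U(\zeta)=U_+(\zeta)\,U_-(\zeta).\tag{3.5}$$
To see this, take any layer. The function $\sigma$ is submodular, so it has a largest minimizer $S_-$. Then $S_-$ and $N(S_-)$ form a negative layer. By maximality, the remaining vertices and blocks form a positive layer, to which we assign all new edges incident to $S\setminus S_-$. Conversely, suppose that a negative layer with vertex set $S_-$ is followed by a positive layer. Their union is a layer in which $\sigma(S')\ge\sigma(S_-)$, with strict inequality unless $S'\subseteq S_-$. So $S_-$ is the largest minimizer, and the two constructions are mutually inverse.

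The dependence on $\zeta$ characterizes the factors in (3.5). Indeed, for a second factorization $V_+V_-$ of the same kind, $U_+^{-1}V_+=U_-V_-^{-1}$ is a polynomial in both $\zeta$ and $1/\zeta$, and it equals $1$ at $\zeta=0$.

### 3.3. The planar limit

Consider the operators $\sum_\lambda a_\lambda q^\lambda$, where $q^\lambda$ runs over a possibly infinite set of monomials of bounded degree in the $q_k$, and each $a_\lambda$ is a polynomial in $u,\epsilon,p_1,p_2,\dots$. They form an algebra, because only finitely many terms contribute to each coefficient of a product. Let $\mathcal D$ be its tensor product with the scalars over $\mathbb Q[u]$. Commutators in $\mathcal D$ are divisible by $\epsilon$, so $Q_k\in\mathcal D$ by (3.1) and (3.2).

The *symbol* of an element of $\mathcal D$ is obtained by setting $\epsilon=0$ in the $a_\lambda$ and letting the variables commute. If $H,H'$ have symbols $h,h'$, then $[H,H']/\epsilon$ has symbol
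$$\{h,h'\}=\operatorname{Res}\nabla h\;d\nabla h',\qquad \nabla h=\sum_{k\ge1}\Big(x^k\frac{\partial h}{\partial p_k}+x^{-k}\frac{\partial h}{\partial q_k}\Big),\tag{3.6}$$
where $\operatorname{Res}$ extracts the coefficient of $dx/x$.

We call *curve* a Laurent series
$$m(x)=x+\sum_{k\ge0}p_kx^{-k-1}+\sum_{k\ge1}q_kx^{k-1}\tag{3.7}$$
with scalar coefficients, where $p_0=u$ and finitely many $q_k$ are non-zero. Every symbol can be evaluated at a curve. We often give a curve in parametric form $(x(w),m(w))$, with $x(w)\equiv w$ modulo $I$. Then $p_k=\operatorname{Res}x^km\,dx$ in any parametrization.

Let $\mathcal G$ be the group generated by the $e^{H/\epsilon}$ with $H\in I\mathcal D$. We let $e^{sH/\epsilon}$ act on curves by the flow
$$\partial_sm=\partial_x\nabla h,$$
which is polynomial in $s$ since $I$ is nilpotent. Along this flow, a symbol $h'$ has derivative $\{h',h\}$. Comparing Taylor expansions in $s$, and then composing, we obtain for all $V\in\mathcal G$ and $O\in\mathcal D$
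$$(\text{symbol of }V^{-1}OV)(m)=(\text{symbol of }O)(V\cdot m).\tag{3.8}$$
Taking $O=p_k$ and $O=q_k$ shows that $V\cdot m$ depends only on $V$ and $m$, so we have a group action. We need three of its properties.

**Transport.** For a polynomial $G$ in $\epsilon,p_1,p_2,\dots$ with coefficients in $I$, let $L(G)$ be the set of curves with $q_k=k\,\partial G/\partial p_k|_{\epsilon=0}$ for all $k$. Then
$$Ve^{G/\epsilon}=e^{G'/\epsilon}\quad\Longrightarrow\quad V\cdot L(G)=L(G').\tag{3.9}$$
Indeed, the value at $\epsilon=0$ of the function $e^{-G/\epsilon}\,O\,e^{G/\epsilon}$ is the restriction to $L(G)$ of the symbol of $O$. Now $O=q_k-k\,\partial G'/\partial p_k$ annihilates $e^{G'/\epsilon}$. So $V^{-1}OV$ annihilates $e^{G/\epsilon}$, and its symbol vanishes on $L(G)$. By (3.8), $V\cdot L(G)\subseteq L(G')$. The same argument for $V^{-1}$ gives equality.

**The two elementary flows.** In parametric form,
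$$e^{s\Phi/\epsilon}:(x,m)\mapsto(x,\;m+s\varphi_p(x)),\qquad e^{sA/\epsilon}:(x,m)\mapsto(x-sg(m),\;m),\tag{3.10}$$
where $\varphi_p(x)=\sum_kkx^{k-1}\,\partial\Phi/\partial p_k|_{\epsilon=0}$ is evaluated at the coefficients $p$ of the curve.

The first formula is immediate. For the second, put $y=m-x$. The symbol of $\epsilon K$ is $\operatorname{Res}y^3dx/6$, and (3.6) gives
$$\Big\{\operatorname{Res}\frac{y^3}6dx,\ \operatorname{Res}\frac{x^ay^{b+1}}{b+1}dx\Big\}=a\operatorname{Res}\frac{x^{a-1}y^{b+2}}{b+2}dx.$$
By (3.2) and the binomial formula, the symbol of $Q_k$ is
$$\mu_k=\operatorname{Res}\frac{m^{k+1}}{k+1}\,dx=-\operatorname{Res}x\,m^k\,dm.\tag{3.11}$$
The flow of $A$ is therefore $\partial_sm=g(m)\,\partial_xm$, whose solution by characteristics is (3.10).

**The factors belong to $\mathcal G$.** More precisely, $U_+$ is in the group defined over $R[\zeta]$, and $U_-$ is in the group defined over $R[\zeta^{-1}]$. By the Baker–Campbell–Hausdorff formula, $U=e^{H/\epsilon}$ with $H\in I\mathcal D$. If $H\in I^j\mathcal D$, split it as $H_++H_-$, where $H_+$ collects the positive powers of $\zeta$. The same formula gives
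$$e^{H/\epsilon}=e^{H_+/\epsilon}e^{H'/\epsilon}e^{H_-/\epsilon},\qquad H'\in I^{j+1}\mathcal D.$$
After finitely many iterations we obtain a factorization of $U$, which is (3.5) by uniqueness.

## 4. General solution

We proceed in three steps. We first compute the action of $U_+(\zeta)$ on curves in terms of $\Phi$. We then eliminate $\Phi$, and finally extract the series $\mathcal F$.

### 4.1. A one-parameter family of curves

Take any curve $\hat m(w)$ over $R$, with coefficients $\hat p_k$. Define the polynomial $f(w)$ and the Laurent series $\alpha(w)$ by
$$f=\varphi_{\hat p},\qquad \alpha-f'\,g(\alpha)=\hat m.\tag{4.1}$$
The second equation has a unique solution, found by iteration. Consider the family
$$\mathbf c_\zeta:\qquad x=w+\zeta^{-1}g(\alpha),\qquad m=\alpha+\zeta f.\tag{4.2}$$

Let us expand $\operatorname{Res}x^km\,dx$ in powers of $\zeta$. The coefficient of $\zeta$ is $\operatorname{Res}w^kf\,dw=0$. The constant term is
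$$\operatorname{Res}\big[w^k\alpha\,dw+f\,d(w^kg(\alpha))\big]=\operatorname{Res}w^k\hat m\,dw=\hat p_k.$$
For $k=0$, the only other term is $\zeta^{-1}\operatorname{Res}\alpha\,dg(\alpha)=0$. Thus $\mathbf c_\zeta$ is a curve, and $p_k(\mathbf c_\zeta)=\hat p_k+O(1/\zeta)$.

We now apply the two flows (3.10).

- The curve $e^{-\zeta\Phi/\epsilon}\cdot\mathbf c_\zeta$ has the same $x$, and $m=\alpha+\zeta\,[f(w)-\varphi_{p(\mathbf c_\zeta)}(x)]$. The bracket is $O(1/\zeta)$, so this curve is defined over $R[\zeta^{-1}]$.
- The curve $\mathbf m_\zeta=e^{A/(\zeta\epsilon)}\cdot\mathbf c_\zeta$ is defined over $R[\zeta]$, since it is given by
$$x=\xi_\zeta:=w-\frac{g(\alpha+\zeta f)-g(\alpha)}{\zeta},\qquad m=\alpha+\zeta f.\tag{4.3}$$

By (3.5),
$$U_+^{-1}\cdot\mathbf m_\zeta=U_-\cdot\big(e^{-\zeta\Phi/\epsilon}\cdot\mathbf c_\zeta\big).$$
The left side has coefficients in $R[\zeta]$ and the right side has coefficients in $R[\zeta^{-1}]$. Both are therefore independent of $\zeta$. Since $U_+(0)=1$, we conclude that
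$$\mathbf m_\zeta=U_+(\zeta)\cdot\mathbf m_0.\tag{4.4}$$

### 4.2. Elimination of the factor-critical maps

The difference $\mathbf m_z-\hat m$ has coefficients in $I$, and its class modulo $I^{j+1}$ depends only on $\hat m$ modulo $I^j$. Hence $\hat m\mapsto\mathbf m_z$ is a bijection on curves. We choose $\hat m$ so that $\mathbf m_z$ is the curve of $L(G_z)$ with $p_k=u_k$. By (3.7) and (4.3), this means that
$$\alpha+zf=\xi_z+\sum_{k\ge0}\frac{u_k}{\xi_z^{\,k+1}}+P(\xi_z),\tag{4.5}$$
where $P(x)=\sum_kkx^{k-1}\,\partial F_z/\partial p_k$, evaluated at $p_j=u_j$.

By (3.4), (3.9) and (4.4), we have $\mathbf m_0\in L(G_0)$, and then $\mathbf m_\zeta\in L(G_\zeta)$ for all $\zeta$. The point is that $G_\zeta$ is known at the two values $\zeta=\pm1$, while $\alpha$ and $f$ do not depend on $\zeta$. By (3.3) and (3.9), the curves $\mathbf c_{\pm1}=e^{\mp A/\epsilon}\cdot\mathbf m_{\pm1}$ belong to $L(0)$. In other words, all their $q_k$ vanish:
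$$\alpha\pm f=w\pm g(\alpha)+W_\pm\big(w\pm g(\alpha)\big),\tag{4.6}$$
where $W_+(x)$ and $W_-(x)$ contain only negative powers of $x$. We may now forget (4.1) and treat $f$ and $P$ as unknown polynomials. The three equations (4.5)–(4.6) no longer involve $\Phi$.

### 4.3. Rooted maps

Add a vertex to a graph. The deficiency drops by one if the new vertex is adjacent to the set $D$ of Section 2.1, and it increases by one otherwise. The second case is generated by adding the vertex before the positive layer in (3.4). Hence
$$\epsilon kg_k\frac{\partial}{\partial g_k}e^{G_\zeta/\epsilon}=g_k\Big[\zeta^{-1}Q_k+(\zeta-\zeta^{-1})\,U_+Q_kU_+^{-1}\Big]e^{G_\zeta/\epsilon}.$$
Multiply by $\zeta e^{-G_\zeta/\epsilon}$, and set $\epsilon=0$, $\zeta=z$ and $p_j=u_j$. By (3.8) and (4.4), the two operators become $\mu_k(\mathbf m_z)$ and $\mu_k(\mathbf m_0)$. Summing over $k$ with (3.11) gives formula (4.7) below.

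**Theorem 1.** *With $\xi_z$ defined by (4.3), the equations (4.5) and (4.6) have a unique solution $(\alpha,f,P,W_+,W_-)$ in formal power series in the $g_k$ and $u_k$, $k\geq 1$, such that, at each order, $\alpha$ is a Laurent series in $1/w$, $f$ and $P$ are polynomials, and $W_\pm$ contain only negative powers. The generating function (2.1) is*
$$\mathcal F=z\,\mathcal M(0)+\frac{\mathcal M(z)-\mathcal M(0)}z,\qquad \mathcal M(\zeta)=-\operatorname{Res}\,\xi_\zeta\,m\,g(m)\,dm\,\Big|_{m=\alpha+\zeta f}.\tag{4.7}$$
*Here $\mathcal M(0)$ is obtained by setting $\zeta=0$, with $\alpha$ and $f$ still depending on $z$.*

Only uniqueness remains to be proved. It follows from the recursion below.

### 4.4. Recursive solution

At order $0$, the equations force $\alpha=w+u/w$, $f=P=0$ and $W_\pm(x)=u/x$. Since $g$ has positive order, the terms of order $j$ satisfy
$$\alpha_j\pm f_j-W_{\pm,j}(w)=E_{\pm,j},\qquad \alpha_j+zf_j-P_j(w)=E_j,$$
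where the right sides involve only terms of lower order of the unknowns. The non-negative powers of $w$ in the first two equations give $f_j$ and the polynomial part of $\alpha_j$. The negative powers in the third give the rest of $\alpha_j$. Then $W_{\pm,j}$ and $P_j$ follow. This completes the proof of Theorem 1.

Moreover, all exponents at order $j$ lie in $[-j-1,j+1]$. Indeed, suppose this holds below order $j$. Then the series $1\pm g(\alpha)/w$ and $\xi_z/w$ have exponents in $[-i,i]$ at each order $i\le j$. So do all their positive and negative powers, which gives the bound for $E_{\pm,j}$ and $E_j$.

The recursion and (4.7) therefore require polynomially many operations on Laurent polynomials of linear degree. The only divisions are by $2$, since the divided differences in $z$ are polynomials. To count maps with $n$ edges, set $u_k=0$ for $k\ge1$, $g_k=vs^k$ for the allowed degrees, and $g_k=0$ for the others. We may truncate $s,u,v,z$ at degree $2n+2$, and compute modulo the odd number $2\cdot12^n+1$, which exceeds the number of rooted maps.

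**Corollary 2.** *The number of rooted planar maps with $n$ edges, a given number of vertices, a given matching number and all vertex degrees in a given set can be computed in time polynomial in $n$. In particular, so can the number of maps, or of $d$-regular maps, that admit a perfect matching.*

Let us illustrate the theorem in two elementary cases.

- For $g(x)=cx$ and $u_k=0$ when $k\ge1$, we find $f=cw$, $\xi_\zeta=(1-c^2)w$ and $\alpha=w+u/((1-c^2)w)$. Then $\mathcal F=u^2(zc+c^2)/(1-c^2)$. This counts cycles, with a factor $z$ for the odd ones.
- When all $u_k$ vanish, including $u$, we find $\alpha=w$ and $f=g(w)$. Then $P(0)=w+zg(w)$, where $zw=g(w+zg(w))-g(w)$. This is the classical recursion for planted plane trees, sorted according to whether every maximum matching covers the root.

## 5. Large random maps

Let $M_n$ be uniform among the $T_n$ rooted planar maps with $n$ edges, and let $T(t)=\sum_{n\geq 0} T_nt^n$. Recall [1] that $T$ has radius of convergence $t_c=1/12$, with $T(t_c)=4/3$ and a singular term in $(1-12t)^{3/2}$. We now compute the limit of $\mathbb E\,\nu(M_n)/n$. We shall see that one round of leaf removal breaks $M_n$ into small clusters, to which Theorem 1 applies with explicit face weights.

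### 5.1. Removing the leaves

A *leaf* is a vertex of degree one. A vertex is *covered* if it is adjacent to a leaf, and *free* if it is neither a leaf nor covered. A *cluster* is a connected component of the subgraph induced by the free vertices. We view it as a connected planar diagram $c$ with all degrees at least $2$, whose legs lead to covered vertices. It has $|c|$ vertices, $e(c)$ edges and $\|c\|$ half-edges, legs included.

For $n\ge2$, some maximum matching pairs each covered vertex with one of its leaves [6]. Therefore
$$\nu(M_n)=|M_n|-\#\{\text{leaves}\}-\frac12\sum_{\text{clusters }c}\big(|c|+\operatorname{def}(c)\big).\tag{5.1}$$
By duality $\mathbb E|M_n|=n/2+1$, and the mean number of leaves is $2nT_{n-1}/T_n\sim n/6$. It remains to study the clusters.

Give a weight $s=\sqrt t$ to each half-edge, take $u=1$, and erase the leaves. Stars have no cluster and may be ignored. We obtain maps with two kinds of vertices, of weights
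$$g_k^{\rm fr}=s^k\,\mathbf 1_{k\ge2},\qquad g^{\rm cov}_k=s^k\big((1-t)^{-k}-1\big).$$
Let $A^{\rm fr}$ and $A^{\rm cov}$ be the corresponding operators, and set
$$e^{G^{\rm fr}/\epsilon}=e^{A^{\rm fr}/\epsilon}\cdot1,\qquad e^{G^{\rm tot}/\epsilon}=e^{A^{\rm cov}/\epsilon}e^{G^{\rm fr}/\epsilon}.$$
Let $\mathbf m^*$ be the curve of $L(G^{\rm tot})$ with $p_k=0$ for $k\ge1$.

Marking a cluster isomorphic to $c$ amounts to multiplying $e^{G^{\rm fr}/\epsilon}$ by the weight of $c$ before applying $e^{A^{\rm cov}/\epsilon}$. By (3.8), the series $\Omega_c(t)$ of unrooted planar maps with such a marked cluster is the weight of $c$, without its factor $1/\epsilon$, evaluated at the curve
$$\mathbf m^\circ=e^{-A^{\rm cov}/\epsilon}\cdot\mathbf m^*\in L(G^{\rm fr}).$$
With $\pi_k(t)=s^kp_k(\mathbf m^\circ)$, and $\ell(\phi)$ the number of legs in a face $\phi$, this reads
$$\Omega_c(t)=\frac{t^{e(c)}}{|\mathrm{Aut}\,c|}\prod_{\text{faces }\phi}\pi_{\ell(\phi)}(t).\tag{5.2}$$
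Applying (5.2) to one-vertex clusters shows that $\pi_k(t)$ has non-negative coefficients and is divisible by $t^k$.

### 5.2. The face weights

The curve $e^{-A^{\rm fr}/\epsilon}\cdot\mathbf m^\circ$ lies in $L(0)$. By (3.11), it can be written $x=m-\sum_{k\ge0}\mu_km^{-k-1}$. The $\mu_k$ are unchanged by the flows of $A^{\rm fr}$ and $A^{\rm cov}$, so they may be evaluated at $\mathbf m^*$. Thus $s^k\mu_k$ counts rooted maps whose root vertex has degree $k$ and is adjacent to no leaf. Allowing leaves at the root amounts to shifting $m$ by $s$.

From now on we multiply the coordinates $x,m$ by $s$. This turns the weights into $u=t$, $g^{\rm fr}(m)=tm/(1-m)$ and $p_k=t\pi_k$. The curve $\mathbf m^\circ$ becomes
$$x=X_t(m):=m-W_t(m)-\frac{tm}{1-m},\tag{5.3}$$
where
$$W_t(m)=t\sum_{k\ge0}\frac{s^k\mu_k}{m^{k+1}}=t\sum_{\text{rooted maps}}\frac{t^{\#\text{edges}}}{(m+t)^{1+\deg(\text{root vertex})}}.\tag{5.4}$$
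The last series, which includes the vertex map, is Tutte's [1]. With $r=m+t$, it satisfies
$$W_t^2-\Big(r-\frac t{1-r}\Big)W_t+t-\frac{t^2\,T(t)}{1-r}=0.\tag{5.5}$$
In terms of $a=(1-\sqrt{1-12t})/6$, the solution is
$$W_t=\frac12\Big[r-\frac t{1-r}+\frac{r+a-1}{1-r}\sqrt{(r-a)^2-4(t+a^2)}\Big],\tag{5.6}$$
where the square root is equivalent to $r$ at infinity.

For $|t|\le t_c$ we have $|a|\le1/6$. The branch points then satisfy $|r|\le5/6$, and $|m|<1$ on the circle $|r|=7/8$. Integrating on this circle,
$$\pi_k(t)=-\frac1{(k+1)\,t}\oint X_t(m)^{k+1}\frac{dm}{2\mathrm i\pi}.\tag{5.7}$$
Similarly, the series of maps with a marked free vertex is
$$J(t):=\sum_c|c|\,\Omega_c(t)=\sum_{k\ge2}\frac{s^k\mu_k}k=-\frac1t\oint W_t(m)\big(m+\log(1-m)\big)\frac{dm}{2\mathrm i\pi}.$$

Let $Y$ be any of the series $\pi_k$, $\Omega_c$, $J$. By (5.6), $Y$ is an analytic function of $a$ near the image of the disk $|t|\le t_c$. Near $t_c$, the discriminant of (5.5) does not vanish on the contour, so $Y$ is an analytic function of the pair $(t,T(t))$. Let $Y^\bullet$ be its partial derivative with respect to $T$ at $t_c$. Singularity analysis [19] and the chain rule give
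$$\lim_{n\to\infty}\frac{[t^n]Y}{T_n}=Y^\bullet=\lim_{t\uparrow t_c}\frac{Y''(t)}{T''(t)}.\tag{5.8}$$
In particular, the mean number of clusters of $M_n$ isomorphic to $c$ is $(2\Omega_c^\bullet+o(1))\,n$, and the mean number of free vertices is $(2J^\bullet+o(1))\,n$. Differentiating (5.5) with respect to $T$, we find
$$\pi_k^\bullet=\frac1{12}\oint\frac{X_{t_c}(m)^k}{(m-\frac34)^{3/2}\,(m+\frac7{12})^{1/2}}\,\frac{dm}{2\mathrm i\pi}.\tag{5.9}$$

We also need the growth of these quantities with $k$. At $t=t_c$ the cut is $m\in[-7/12,3/4]$. On it, (5.5) gives
$$|X_{t_c}|^2=t_c+\frac{t_c^2}{1-r}\Big[\frac m{1-m}\Big(1-\frac{t_c}{1-m}\Big)-\frac43\Big].$$
The bracket increases with $m$ and equals $2/3$ at $m=3/4$, while $1-r\ge1/6$. Hence $|X_{t_c}|\le1/3$ on the cut. Given $\varrho>1/3$, we move the contour close enough to the cut and apply Cauchy's estimates in $(t,T)$. This gives, uniformly for $t<t_c$ close to $t_c$,
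$$\pi_k(t),\quad\pi_k'(t),\quad\frac{\pi_k''(t)}{T''(t)},\quad\pi_k^\bullet\;=\;O(\varrho^k).\tag{5.10}$$

### 5.3. The clusters are subcritical

We show that $\sum_c\Omega_c$ still converges when its parameters are raised slightly above their values at $t_c$.

**A positive system.** Regard the edge weight $\tau$ and the face weights $\pi_k$ in (5.2) as independent variables, with $\pi_0=1$. Define formal series $B$ and $Z$ by the following equations, which are of the type satisfied by blossoming trees [18]:
$$h(w)=\tau\Big(\frac Z{1-Bw}-1\Big),\qquad\omega(x)=x+h(\omega(x)),\qquad\lambda_j=\tau\sum_{k\ge0}\pi_k\,[x^k]\,\omega(x)^j\omega'(x),$$
$$B=1+\sum_{j\ge0}\lambda_jB^{j+2},\qquad Z=1+Z\sum_{j\ge0}(j+2)\lambda_jB^{j+1}.\tag{5.11}$$
This system has the form $(B,Z)=\Psi(B,Z)$, where $\Psi$ has non-negative coefficients in $B-1$, $Z-1$, $\tau$ and the $\pi_k$. Its solution therefore converges whenever some pair $(\bar B,\bar Z)\ge(1,1)$ satisfies $\Psi(\bar B,\bar Z)\le(\bar B,\bar Z)$. We call such a pair a supersolution.

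Set $m(w)=w+\sum_j\lambda_jw^{-j-1}$. The series $1/(1-m(w))$ counts paths with steps $+1$ and $-j-1$. By (5.11), $B$ counts first passages to height $1$, and $Z$ counts paths ending at height $0$. The non-negative part of $1/(1-m(w))$ is thus $Z/(1-Bw)$. Hence $h$ is the non-negative part of $g^{\rm fr}(m)=\tau m/(1-m)$.

Consider the curve $(x(w),m(w))$ with $x(w)=w-h(w)$. Both $x+g^{\rm fr}(m)$ and $m$ are $w+O(1/w)$, so it lies in $L(G^{\rm fr})$ by (3.9) and (3.10). Since $\omega$ is the inverse of $x(w)$, its coefficients are
$$\operatorname{Res}x^km\,dx=\sum_j\lambda_j\,[w^j]\,x(w)^kx'(w)=\tau\pi_k.$$
Clusters with a marked half-edge are counted by $\tau\sum_{k\ge2}\mu_k$, evaluated at this curve. By Euler's relation and (3.11), we get the coefficientwise bound
$$\tau^2\sum_c\|c\|\,\Omega_c=\tau\sum_{k\ge2}\operatorname{Res}\frac{m^{k+1}}{k+1}(1-h')\,dw\;\le\;\tau\,[w^{-1}]\frac1{1-m}\;\le\;\tau Z.\tag{5.12}$$
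The last inequality is obtained by appending a step $+1$.

**Identification of $B$ and $Z$.** Now take $\tau=t$ and $\pi_k=\pi_k(t)$. Then $B(t)$ and $Z(t)$ are power series with non-negative coefficients. The curve above is $\mathbf m^\circ$, so that
$$w-h(w)=X_t(m(w)).$$
For small $t>0$, the pair $(2,2)$ is a supersolution and $\lambda_j=O(t\,4^{-j})$. The identity then holds between meromorphic functions on $|w|\ge1/2$, where $m(w)=w+O(t)$. With $b=1/B$, its left side has the critical points $b\pm\sqrt{tZb}=1\pm\sqrt t+O(t)$. The corresponding critical values
$$x_\pm=b+t\pm2\sqrt{tZb}\tag{5.13}$$
are therefore critical values of $X_t$, attained on either side of $m=1$.

We can follow these critical values for all $0<t\le t_c$. Let $m_+\le3/4$ be the right end of the cut.

- On $(m_+,1)$ we have $X_t''<0$, since $W_t$ is convex, and $X_t\to-\infty$ at $1$. By (5.6), the slope at $m_+$ is $+\infty$ for $t<t_c$ and $2/3$ for $t=t_c$. So $X_t$ has a unique critical point, a non-degenerate maximum. Its value satisfies $x_-(t)\ge X_t(3/4)\ge X_{t_c}(3/4)=1/3$ and $x_-(t)<1$. Since the slope is positive,
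$$x_-(t_c)>1/3.\tag{5.14}$$
- On $(1,\infty)$, use $s^k\mu_k\le T-1\le1/3$ for $k\ge1$. By (5.4), $W_t<t/(m-1)$ and $W_t''<2t/(m-1)^3$. So $X_t''>0$ and $X_t>1+t$. As $X_t\to+\infty$ at both ends, it has a unique critical point, a non-degenerate minimum, of value $x_+(t)>1+t$.

By the implicit function theorem, $x_\pm$ are analytic on $(0,t_c)$, and they are analytic in $(t,T(t))$ near $t_c$. By (5.13), the same holds for
$$B=\frac2{x_++x_--2t},\qquad Z=\frac{B\,(x_+-x_-)^2}{16\,t}.$$
Pringsheim's theorem now shows that the series $B(t)$ and $Z(t)$ converge up to $t_c$. They have finite derivatives there, because $T'(t_c)$ is finite.

**A strict supersolution.** Using (5.14), fix $1/3<\varrho<\bar\varrho<x_-(t_c)$. At $t_c$, the point $w_0=b-\sqrt{tZb}$ lies in $(0,1/B)$ and satisfies $\bar\varrho+h(w_0)<w_0$. These inequalities persist when $\tau,B,Z$ increase slightly. They imply $\omega(\bar\varrho)\le w_0$ and $\omega'(\bar\varrho)<\infty$, so $\lambda_j=O(w_0^j)$ as long as $\pi_k=O(\bar\varrho^{\,k})$. Hence $\Psi$ converges in a neighborhood of $(B(t_c),Z(t_c))$ for the parameters
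$$\tau=t_c+\delta,\qquad\bar\pi_k=\pi_k(t_c)+\delta\bar\varrho^{\,k}\quad(k\ge1),\tag{5.15}$$
with $\delta\geq 0$ small.

Differentiate (5.11) with respect to $t$ at $t_c$. The finite vector $\mathbf v=(B'(t_c),Z'(t_c))$ satisfies $\mathbf v=D\Psi\,\mathbf v+\partial_t\Psi$, where both entries of $\partial_t\Psi$ are positive. Thus $D\Psi\,\mathbf v<\mathbf v$, and adding a small multiple of $\mathbf v$ to $(B(t_c),Z(t_c))$ gives a strict supersolution. It remains a supersolution for some $\delta>0$. By (5.12), the weights $\bar\Omega_c$ computed with the parameters (5.15) satisfy
$$\sum_c\bar\Omega_c<\infty.\tag{5.16}$$

### 5.4. The matching constant

By (5.10), there is $\theta<1$ such that $t_c\le\theta^2\tau$, $\varrho\le\theta\bar\varrho$, and $\pi_k(t_c)\le\theta^k\bar\pi_k$ for all $k\ge1$. The Leibniz rule in (5.2) then gives, uniformly for $t<t_c$ close to $t_c$,
$$0\le\frac{\Omega_c''(t)}{T''(t)}\le\mathrm{const}\cdot\|c\|^2\,\theta^{\|c\|}\,\bar\Omega_c.\tag{5.17}$$
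The same bound holds for $\Omega_c^\bullet$. By (5.8), (5.16) and dominated convergence,
$$J^\bullet=\sum_c|c|\,\Omega_c^\bullet.$$

Consequently, the mean number of vertices of $M_n$ in clusters with $\|c\|>N$, divided by $n$, tends to $2\sum_{\|c\|>N}|c|\,\Omega_c^\bullet$. This is exponentially small in $N$. Since $0\le\operatorname{def}(c)\le|c|$, we may pass to the limit term by term in (5.1):
$$\lim_{n\to\infty}\frac{\mathbb E\,\nu(M_n)}n=\frac13-\sum_c\big(|c|+\operatorname{def}(c)\big)\,\Omega_c^\bullet.$$
Grouping the clusters by their number of half-edges, we recognize coefficients of the series $\mathcal F$.

**Theorem 3.** *Let $\mathcal F$ be given by Theorem 1 for the weights*
$$g_1=0,\qquad g_k=\frac{vs^k}{12}\quad(k\ge2),\qquad u_k=\frac{\pi_k(t_c)+\eta\,\pi_k^\bullet}{12}\quad(k\ge0),$$
*where $s,v,\eta$ are formal variables, and $\pi_k(t_c)$, $\pi_k^\bullet$ are the integrals (5.7), (5.9). Then*
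$$\kappa:=\lim_{n\to\infty}\frac{\mathbb E\,\nu(M_n)}n=\frac13-144\sum_{N\ge2}\frac1N\,[s^N\eta]\,(\partial_v+\partial_z)\mathcal F\,\Big|_{v=z=1}.$$
*The terms of this series are non-negative and decay exponentially. The number $\kappa$ can be computed to $N$ binary digits in time polynomial in $N$.*

It remains to justify the last sentence. By exponential decay, $O(N)$ terms suffice. Moving the contours outward expresses (5.7) and (5.9) as residues at $m=1$ and $m=\infty$. These lie in $\mathbb Q(\sqrt{57})$ and are computed in polynomial time by power series arithmetic.

The partial sum is a polynomial of degree $O(N)$ in these numbers. Its coefficients have total size $2^{O(N)}$, since there are only exponentially many planar diagrams with $O(N)$ half-edges. We may therefore replace the inputs by dyadic approximations with $O(N)$ bits. After clearing denominators, each required coefficient is an integer with $O(N^2)$ bits. It is found by running the recursion of Section 4.4 to order $O(N)$, modulo a sufficiently large integer of that size coprime to $6$.

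## 6. Conclusion

We have counted planar maps by a parameter which is the optimum of a global problem. The Gallai–Edmonds decomposition involves two unknown families, the factor-critical maps and the maps with a perfect matching. In the planar limit, both are determined by the fact that the weight $z^{\operatorname{def}}$ is local at $z=1$ and at $z=-1$. This gives a closed system, a polynomial-time enumeration, and a convergent expansion of the matching constant of uniform maps.

We have not found a closed form for $\kappa$, and we have not evaluated the series numerically. The asymptotic number of maps with a perfect matching also remains to be extracted from (4.5)–(4.6) at $z=0$. Other problems governed by odd components, such as minimum $T$-joins, may be accessible by the same parity argument.
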